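\documentclass{llncs}
\usepackage{amsmath,amssymb}
\begin{document}

\title{The Multiplicity of Multi-Tours in Minimal Fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A minimal filling of a finite metric space is a lightest tree that has
the points of the space as its leaves and shortens none of their
distances. Eremin's formula expresses its weight in terms of
\emph{multi-tours}, closed walks that go around a tree several times.
For every binary tree we determine how many times are needed, up to the
constant in the exponent: if the tree has $k\ge 3$ pairs of sibling
leaves, the answer lies between $2^{\lfloor k/16\rfloor}$ and $2^{2k-5}$.
The worst case for $n$ points is therefore $2^{\Theta(n)}$. We also show
that testing whether a filling is optimal for its own tree is as hard as
general linear programming.
\end{abstract}

\section{Introduction}

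Let $(X,d)$ be a metric space with $n\ge4$ points. A \emph{binary tree
on $X$} is a tree whose leaves are the points of $X$ and whose other
vertices have degree three. A \emph{filling} is such a tree with
nonnegative edge lengths, in which the path between any two leaves $u,v$
has length at least $d(u,v)$. Its \emph{weight} is the sum of the edge
lengths, and $\mathrm{mf}(X)$ denotes the least weight of a filling.

A \emph{multi-tour of multiplicity $\ell$} of a binary tree $T$ is a
cyclic sequence $\pi=(u_1,u_2,\dots)$ of leaves, with $u_i\ne u_{i+1}$,
such that the paths between consecutive leaves together cover every edge
of $T$ exactly $2\ell$ times. Its \emph{half-perimeter}
\[ p(\pi)=\frac1{2\ell}\sum_i d(u_i,u_{i+1}) \]
is a lower bound on the weight of every filling on $T$.
Eremin~\cite{Ere} proved that these bounds suffice:
\begin{equation}\label{eq:eremin}
 \mathrm{mf}(X)=\min_T\ \max_\pi\ p(\pi).
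\end{equation}
Let $\mu(T)$ be the least integer such that, for every metric on the
leaves of $T$, the inner maximum is attained with multiplicity at most
$\mu(T)$. How large $\mu(T)$ can be has remained open since the formula
was found. Call two leaves with a common neighbor a \emph{cherry}. We
show that $\mu(T)=2^{\Theta(k)}$ for \emph{every} tree with $k$ cherries.
The question arises in three settings.

\smallskip\noindent
{\bf Metric geometry.} Ivanov and Tuzhilin~\cite{IT12} introduced
minimal fillings as a one-dimensional form of Gromov's filling
problem~\cite{Gro}. The value $\mathrm{mf}(X)$ is the least length of a
Steiner tree for $X$ over all ambient metric spaces. They conjectured
(\ref{eq:eremin}) with ordinary tours, that is, with $\ell=1$. This
turned out to be false, and multi-tours were introduced to repair it.
Our lower bound shows that the formula fails under any subexponential
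limit on the multiplicity.

\smallskip\noindent
{\bf Phylogenetics.} Finding the lightest edge lengths for a given tree,
subject to dominating a matrix of observed distances, is a linear program
that goes back to Waterman, Smith, Singh and Beyer~\cite{WSSB}. When the
optimal lengths are positive, multi-tours are the combinatorial
certificates of optimality for this program, and $\mu(T)$ measures how
long they must be.

\smallskip\noindent
{\bf Multicommodity flow.} A multi-tour divided by its multiplicity is a
fractional packing of paths that saturates every edge of $T$. Packing
paths in a tree subject to capacities is NP-hard in integers~\cite{GVY},
and the related linear programs need not be half-integral~\cite{CJR}.
Our setting is more rigid, because the tree is binary, all paths join
leaves, and all edges must carry the same load.

\smallskip
Eremin~\cite{Ere} bounded the multiplicity by $\binom n2!$. Ivanov and
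Tuzhilin~\cite{IT19} identified multi-tours with rational points of a
polytope, improved the bound to $2^{2n-5}$, and computed the polytopes
for $n\le7$. Shcherbakov~\cite{Shc} showed that multiplicity one suffices
for trees with two cherries, while multiplicity two is already needed for
the six-leaf tree with three cherries~\cite{IT19}. We know of no earlier
lower bound that grows with $n$. Since $k\le n/2$, our upper bound is at
most $2^{n-5}$, and it is independent of $n$ when $k$ is fixed.

Section~\ref{sec:lp} shows that $\mu(T)$ is exactly the largest
denominator of a vertex of the polytope. In Section~\ref{sec:network} we
realize networks with equal-flow constraints as faces of this polytope,
for one family of trees. A network that repeatedly doubles its flow then
gives $\mu(T)\ge2^{k-2}$. Section~\ref{sec:every} finds room for
$\Omega(k)$ doublings in an arbitrary tree. Section~\ref{sec:upper}
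proves the upper bound by eliminating all but $O(k)$ of the equations.

The construction of Section~\ref{sec:network} also has an algorithmic
consequence. Itai~\cite{Ita} showed that flows with equality constraints
between arcs can express any linear program, and results of the same kind
are known for three-way transportation polytopes~\cite{DO} and local
marginal polytopes~\cite{PW}. Following Itai's idea, we show that
fillings of a fixed tree are equally expressive, with a number of leaves
linear in the size of the program.

\section{Linear Programming Formulation}
\label{sec:lp}

Fix a binary tree $T$ on $X$. It has $2n-3$ edges. A \emph{pair} always
means a pair of distinct leaves, and we identify it with the path
between them. A \emph{turn} consists of two edges with a common endpoint,
so there are three turns at each internal vertex. Given weights $x_{uv}$
on the pairs, the \emph{load} of an edge or a turn is the total weight of
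the pairs that use it.

\begin{definition}
Let $P_T$ be the polytope of nonnegative weightings of the pairs in which
every edge has load $2$. The \emph{value} of $x\in P_T$ is
$\frac12\sum_{\{u,v\}} x_{uv}\,d(u,v)$. The \emph{denominator} of a
rational point $x$ is the least positive integer $\ell$ for which
$\ell x$ is integral.
\end{definition}

\noindent Up to a factor of two this is the polytope of~\cite{IT19}. It
is nonempty, since the leaves in their order around a plane drawing of
$T$ form a multi-tour of multiplicity one. By linear programming duality,
the maximum value on $P_T$ equals the least weight of a filling on $T$
when negative edge lengths are allowed. For a set $S$ of pairs we write
$P_T(S)$ for the face, possibly empty, on which all pairs outside $S$
have weight zero.

\begin{lemma}\label{lem:turn}
A nonnegative weighting lies in $P_T$ if and only if every turn has
load~$1$. Any nonnegative weighting whose turn loads are at most $1$ can
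be completed to a point of $P_T$ by adding weight only to pairs that
avoid the turns whose load is already $1$.
\end{lemma}

\begin{proof}
At an internal vertex, the load of each edge is the sum of the loads of
the two turns containing it. So the three edge loads equal $2$ exactly
when the three turn loads equal $1$.

For the second claim, call a turn \emph{open} if its load is less than
$1$. Both edges of an open turn have load less than $2$, and such an edge
belongs to an open turn at each of its internal endpoints. Hence an open
turn extends in both directions to a path between leaves that uses only
open turns. Add weight to this pair until one of its turns reaches load
$1$, and repeat. Each step reduces the number of open turns.
\qed\end{proof}

The next correspondence is from~\cite{Ere,IT19}. We include its short
proof.

\begin{lemma}\label{lem:euler}
If $\pi$ is a multi-tour of multiplicity $\ell$, then counting its
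consecutive pairs and dividing by $\ell$ gives a point of $P_T$ of value
$p(\pi)$. Every $x\in P_T$ for which $\ell x$ is integral arises in this
way.
\end{lemma}

\begin{proof}
The first claim is immediate. For the second, form the multigraph on $X$
with $\ell x_{uv}$ copies of each pair. All its degrees equal $2\ell$.
Root $T$ at a leaf. The turn between the two children of any internal
vertex has positive load, so by induction the leaves below that vertex
lie in one component of the multigraph. The root has positive degree, so
the multigraph is connected. An Euler circuit is the required multi-tour.
\qed\end{proof}

We next show that every face is the set of optima for some metric. The
metric can also be chosen so that $T$ wins the outer minimization
in~(\ref{eq:eremin}).

\begin{definition}
Let $t(u,v)$ be the number of edges between $u$ and $v$ in $T$, and put
$W=n(2n-3)$. For a set $S$ of pairs and distinct leaves $u,v$, let
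\[
 d_S(u,v)=\begin{cases}
 n\,t(u,v)&\text{if }\{u,v\}\in S,\\
 n\,t(u,v)-1&\text{otherwise.}
 \end{cases}
\]
The \emph{uniform filling} gives every edge of $T$ length $n$. It has
weight $W$.
\end{definition}

\begin{lemma}\label{lem:metric}
The function $d_S$ is a metric, with the following properties.
\begin{enumerate}
\item If $P_T(S)$ is nonempty, it is the set of points of maximum value
in $P_T$. In this case $\mathrm{mf}(X)=W$, and $T$ is the only binary
tree that carries a minimal filling.
\item If $P_T(S)$ is empty, some filling on $T$ has weight less than $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Distinct leaves satisfy $t(u,v)+t(v,w)\ge t(u,w)+2$, which gives the
triangle inequality. Since every edge has load $2$, the value of a point
$x\in P_T$ is
\[ W-\frac12\sum_{\{u,v\}\notin S}x_{uv}. \]

Suppose that $P_T(S)$ is nonempty. Then it is the set of optima, and no
filling on $T$ is lighter than $W$. Let $T'$ be another binary tree on
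$X$. A binary tree is determined by the way it splits each set of four
leaves into two pairs~\cite{SS}. So there are four leaves such that an
edge $e$ of $T$ separates $\{u_1,u_3\}$ from $\{u_2,u_4\}$, while an edge
of $T'$ separates $\{u_1,u_2\}$ from $\{u_3,u_4\}$. By reflecting one
side of the latter edge if necessary, draw $T'$ so that
$u_1,u_2,u_3,u_4$ occur in this cyclic order. Follow the resulting tour
of $T'$ through the tree $T$. It crosses $e$ at least four times and
every other edge at least twice. Its half-perimeter is therefore at
least $W+n-n/2>W$, and so is the weight of every filling on $T'$.

If $P_T(S)$ is empty, the maximum value is less than $W$. By duality
there are real edge lengths of total less than $W$ that satisfy all the
distance constraints. A small step from the uniform filling toward them
keeps all lengths positive and reduces the weight.
\qed\end{proof}

\begin{theorem}\label{thm:den}
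$\mu(T)$ is the largest denominator of a vertex of $P_T$. Moreover, there
is a metric with integer distances less than $n^2$ for which $T$ is the
only optimal tree, and every optimal multi-tour of $T$ has multiplicity
divisible by $\mu(T)$.
\end{theorem}

\begin{proof}
For any metric, the maximum value is attained at a vertex, and
Lemma~\ref{lem:euler} turns that vertex into an optimal multi-tour whose
multiplicity is its denominator. Conversely, let $x$ be a vertex of
largest denominator and let $S$ be its support. Then $P_T(S)=\{x\}$, and
Lemmas~\ref{lem:euler} and~\ref{lem:metric} show that $d_S$ is the
required metric.
\qed\end{proof}

\section{Reduction from Equal-Flow Networks}
\label{sec:network}

In this section we are free to choose the tree. We use each cherry to
force four quantities to be equal.

\begin{definition}
An \emph{equal-flow network} has a source, a sink, and \emph{gates}
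$1,\dots,m$. Each gate has two inputs and two outputs. An arc leads from
the source to an input, from an output to the sink, or from an output to
an input of a later gate. There are no parallel arcs. A \emph{flow}
assigns nonnegative values to the arcs so that one unit leaves the source
and, for each gate $i$, both of its inputs and both of its outputs carry
the same total $\alpha_i$.
\end{definition}

\noindent Each gate receives and emits $2\alpha_i$, and the network is
acyclic. Hence one unit reaches the sink, and $\alpha_i\le\frac12$.

\begin{definition}
Let $T_m$ be the following tree. Take a path of $2m+1$ vertices, and
attach to its vertices, from left to right, the \emph{blocks}
\[ h_1,\ \{p_1,q_1\},\ h_2,\ \{p_2,q_2\},\ \dots,\
   \{p_m,q_m\},\ h_{m+1}. \]
Here each $h_i$ is a single leaf and each $\{p_i,q_i\}$ is a cherry.
Attach a further leaf $a$ to the first vertex of the path and a leaf $b$
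to the last.
\end{definition}

\noindent The tree $T_m$ has $3m+3$ leaves and $m+2$ cherries. Given a
network with $m$ gates, we identify the source with $a$ and the sink with
$b$. We identify the inputs of gate $i$ with $p_i$ and $h_{i+1}$, and its
outputs with $h_i$ and $q_i$. Every arc then becomes a pair that runs
from left to right. Let $S$ consist of these pairs together with the
\emph{fixed pairs}
\[ ah_1,\quad h_{m+1}b,\quad\text{and}\quad
   p_iq_i,\ \ h_iq_i,\ \ p_ih_{i+1}\quad(1\le i\le m). \]
No fixed pair is an arc.

\begin{lemma}\label{lem:network}
Restriction to the arcs is a bijection from $P_T(S)$, for $T=T_m$, to the
set of flows.
\end{lemma}

\begin{proof}
Let $x\in P_T(S)$. By Lemma~\ref{lem:turn}, each block sends weight $1$
to the left and weight $1$ to the right. Also $x_{p_iq_i}=1$, and each of
$p_i$ and $q_i$ sends weight $1$ out of its block.

Let $\alpha_i$ be the weight of the arcs entering $p_i$. The total at
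$p_i$ gives $x_{p_ih_{i+1}}=1-\alpha_i$, and the leftward total of the
cherry gives $x_{h_iq_i}=1-\alpha_i$. Now use the total at $q_i$, the
rightward total of $h_i$, and the leftward total of $h_{i+1}$. They show
that the arcs leaving $q_i$, the arcs leaving $h_i$, and the arcs
entering $h_{i+1}$ each have weight $\alpha_i$. Finally $x_{ah_1}=1$, so
the arcs leaving $a$ have weight $1$. Thus the arcs carry a flow. Since
also $x_{h_{m+1}b}=1$, this flow determines $x$.

Conversely, given a flow, assign these weights to the fixed pairs. They
are nonnegative. The edge at $a$, the edges inside the blocks, and the
edges attaching the blocks all have load $2$. Each block sends equal
weight to the left and to the right, so the load is constant along the
path from $a$ to $b$. Hence $x\in P_T(S)$.
\qed\end{proof}

\begin{theorem}\label{thm:chain}
For every $m\ge1$, $\mu(T_m)\ge2^m$.
\end{theorem}

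\begin{proof}
Connect both outputs of gate $i$ to the first input of gate $i+1$, and
connect both outputs of gate $m$ to the sink. Feed all remaining inputs
from the source. Then $2\alpha_m=1$ and $\alpha_{i+1}=2\alpha_i$, so the
network has exactly one flow, and an arc entering gate $1$ carries
$2^{-m}$. By Lemma~\ref{lem:network} this flow is a vertex of $P_{T_m}$
with denominator $2^m$. Apply Theorem~\ref{thm:den}.
\qed\end{proof}

The same lemma encodes linear programming in its homogeneous form: given
an integer matrix $A$, decide whether $Az=0$ has a nonzero solution
$z\ge0$. Let $L$ be the number of rows and columns of $A$ plus the total
number of bits in its nonzero entries.

\begin{theorem}\label{thm:lp}
From $A$ one can construct in polynomial time a binary tree with $O(L)$
leaves, an integer metric on its leaves, and a filling on that tree, with
the following property. The filling is optimal for the tree if and only
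if $Az=0$ has a nonzero solution $z\ge0$.
\end{theorem}

\begin{proof}
For each column $j$, create a gate with both inputs fed from the source,
and call its value $z_j$. We use two operations. To \emph{copy} an unused
output, connect it to the first input of a new gate whose second input is
fed from the source. This yields two outputs with the same value. To
\emph{double} an output, copy it, and connect both copies to the first
input of another such gate.

With $O(L)$ operations we obtain a separate output of value $2^sz_j$ for
every bit $s$ that is set in $|A_{ij}|$, for all $i$ and $j$. For each row
$i$, create one more gate. Connect the outputs belonging to the positive
entries of the row to its first input, and those belonging to the
negative entries to its second. Connect all unused outputs to the sink.

The gate for row $i$ imposes exactly the equation $(Az)_i=0$. All arc
values are linear functions of $z$ with nonnegative coefficients, and the
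total leaving the source is positive exactly when $z\ne0$. After scaling,
a flow therefore exists if and only if the system has a nonzero
nonnegative solution. By Lemmas~\ref{lem:network} and~\ref{lem:metric},
the uniform filling for $d_S$ has the required property.
\qed\end{proof}

\section{Finding Doublings in an Arbitrary Tree}
\label{sec:every}

Now let $T$ be any binary tree with $k\ge3$ cherries. For the rest of the
paper we root $T$ at a leaf $\rho$ that belongs to a cherry, so that
every internal vertex has two children. A \emph{fork} is a vertex whose
two children are both internal. The internal vertices form a rooted tree
with $k-1$ leaves, one for each of the other cherries, so there are $k-2$
forks.

Each doubling will use one fork together with the subtrees of three of
its four grandchildren. We must choose the forks so that these subtrees
do not overlap. Call a fork \emph{tall} if the subtree of one of its
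grandchildren contains a fork, and \emph{short} otherwise.

\begin{definition}
Process the tall forks from the bottom up. \emph{Select} a tall fork $v$
if all previously selected forks below $v$, if there are any, lie in the
subtree of a single grandchild of $v$. Let $N$ be the number of selected
forks.
\end{definition}

\begin{lemma}\label{lem:count}
If $k\ge16$, then $N\ge k/16$.
\end{lemma}

\begin{proof}
Let $\tau$ be the number of tall forks. The lowest common ancestor of two
forks is a fork, so the forks form a rooted tree in which each has at
most two children. Forks below a short fork are short. Hence there are at
most $\tau+1$ topmost short forks, and the subtree of each contains at
most three forks. It follows that $k-2\le4\tau+3$. In particular
$\tau\ge1$, and so $N\ge1$.

Call a vertex a \emph{split} if the subtrees of both of its children
contain selected forks. There are at most $N-1$ splits. A tall fork that
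is not selected is a split, the parent of a split, or the parent of a
selected fork. Thus $\tau\le N+2(N-1)+N=4N-2$, and $k\le16N-3$.
\qed\end{proof}

Assume that $k\ge16$. For each selected fork $v$ with no selected fork
below it, choose a fork in the subtree of a grandchild of $v$, and call
it a \emph{helper}. List the selected forks and the helpers together in
postorder as $v_1,\dots,v_g$. Then $v_1$ is a helper and $v_g$ is
selected. If $v_{j+1}$ is selected, then $v_j$ lies below it. If
$v_{j+1}$ is a helper, then the subtrees of $v_j$ and $v_{j+1}$ are
disjoint.

Name the subtrees of the four grandchildren of $v_j$ as follows. The
subtree $O_j$ contains all listed forks below $v_j$; for a helper it is
chosen arbitrarily. Its sibling is $H_j$, and the other two are $R_j$ and
$Q_j$. The subtrees $H_j,R_j,Q_j$, taken over all $j$, are pairwise
disjoint. Choose leaves $h_j\in H_j$, $r_j\in R_j$ and $q_j\in Q_j$.

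\begin{definition}
The \emph{first}, \emph{second} and \emph{third reserved turns} of $v_j$
are the turns of the path from $h_j$ to $q_j$ at the parent of $H_j$, at
$v_j$, and at the parent of $Q_j$. A selected fork $v_j$ has \emph{entry}
$r_j$ and two \emph{exits}, $h_j$ and $q_j$. A helper $v_j$ has entry
$h_j$ and one exit, $q_j$. The \emph{heavy pairs} are the pairs $h_jq_j$.
The \emph{light pairs} join
\begin{enumerate}
\item $\rho$ to the entry of $v_1$;
\item each exit of $v_j$ to the entry of $v_{j+1}$, for $j<g$;
\item each exit of $v_g$ to $\rho$; and
\item $r_j$ to one leaf of $O_j$, for each helper $v_j$.
\end{enumerate}
Let $S$ consist of the heavy pairs, the light pairs, and all pairs that
use no reserved turn.
\end{definition}

\begin{lemma}\label{lem:reserved}
The pairs of $S$ that use the first, second or third reserved turn of
$v_j$ are $h_jq_j$ together with the light pairs ending at $h_j$, $r_j$
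or $q_j$, respectively.
\end{lemma}

\begin{proof}
A pair that uses one of these turns has an end in $H_j$, $R_j$ or $Q_j$.
For a heavy or light pair that end must be $h_j$, $r_j$ or $q_j$. By the
properties of the postorder, a light pair ending at $h_j$ or $q_j$ has
its other end outside the subtree of $v_j$. It therefore uses only the
first or only the third turn. A light pair ending at $r_j$ has its other
end in $O_j$, so it uses only the second.
\qed\end{proof}

\begin{lemma}\label{lem:small}
Every $x\in P_T(S)$ satisfies $x_{\rho h_1}\le2^{-N}$.
\end{lemma}

\begin{proof}
Put $\alpha_j=1-x_{h_jq_j}$. By Lemmas~\ref{lem:turn}
and~\ref{lem:reserved}, the light pairs at each of $h_j,r_j,q_j$ have
total weight $\alpha_j$. In particular $x_{\rho h_1}=\alpha_1$. Each exit
belongs to just one light pair, so
\begin{equation}\label{eq:double}
 \alpha_{j+1}=\begin{cases}
 2\alpha_j&\text{if $v_j$ is selected,}\\
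 \alpha_j&\text{if $v_j$ is a helper.}
 \end{cases}
\end{equation}
The two pairs from the exits of $v_g$ to $\rho$ thus have total weight
$2^N\alpha_1$. The neighbor of $\rho$ has only one internal child, so
these pairs use the same turn there. Hence $2^N\alpha_1\le1$.
\qed\end{proof}

\begin{lemma}\label{lem:positive}
Some $x\in P_T(S)$ satisfies $x_{\rho h_1}>0$.
\end{lemma}

\begin{proof}
Choose a small $\alpha_1>0$ and define the other $\alpha_j$
by~(\ref{eq:double}). Give $h_jq_j$ weight $1-\alpha_j$, and give
$\rho h_1$ weight $\alpha_1$. Give weight $\alpha_j$ to the light pair at
each exit of $v_j$ and, if $v_j$ is a helper, to the light pair at $r_j$.

By Lemma~\ref{lem:reserved} all reserved turns now have load $1$. Any
other turn on the path $h_jq_j$ is at a vertex of $H_j$ or $Q_j$. Among
the pairs weighted so far it is used only by those ending at $h_j$ or at
$q_j$, respectively, so it too has load $1$. The remaining turns carry
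only light pairs, and their loads are less than $1$ when $\alpha_1$ is
small enough. Lemma~\ref{lem:turn} completes this weighting to a point of
$P_T$, using only pairs that avoid the reserved turns.
\qed\end{proof}

\begin{theorem}\label{thm:every}
Every binary tree with $k$ cherries has
$\mu(T)\ge2^{\lfloor k/16\rfloor}$.
\end{theorem}

\begin{proof}
This is trivial for $k<16$. Otherwise choose a vertex of the face
$P_T(S)$ that maximizes $x_{\rho h_1}$. It is a vertex of $P_T$, and
$0<x_{\rho h_1}\le2^{-N}$ by Lemmas~\ref{lem:small}
and~\ref{lem:positive}. Its denominator is therefore at least $2^N$.
Apply Lemma~\ref{lem:count} and Theorem~\ref{thm:den}.
\qed\end{proof}

\section{Bounding the Denominators}
\label{sec:upper}

For the upper bound we show that, away from the forks, the equations of
$P_T$ describe a transportation problem. That part can be solved without
division, which leaves a system whose size depends only on $k$.

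\begin{definition}
The \emph{apex} of a pair is the highest vertex of its path; this is
$\rho$ if the pair contains $\rho$. An end $u\ne\rho$ of a pair is
\emph{long} if the apex is not the parent of $u$. A \emph{supplier} is
either $\rho$ or an internal vertex with exactly one leaf child.
\end{definition}

\noindent A pair has two long ends if its apex is a fork, and one if its
apex is a supplier. The remaining pairs are cherries and have no long
ends.

\begin{lemma}\label{lem:apex}
A nonnegative weighting lies in $P_T$ if and only if
\begin{enumerate}
\item the pairs with apex $v$ have total weight $1$ for each internal
vertex $v$, and total weight $2$ for $v=\rho$; and
\item for each leaf $u\ne\rho$, the pairs having $u$ as a long end have
total weight $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each of these totals is the load of a turn or of the edge at $\rho$, so
the conditions are necessary. Conversely, they give load $2$ to the edge
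at every leaf. The load of the edge above an internal vertex $v$ is the
sum of the loads of the two edges below it, minus twice the weight with
apex $v$. By induction this equals $2+2-2$.
\qed\end{proof}

\begin{lemma}\label{lem:reduce}
Let $x$ be a vertex of $P_T$. There is a vector $y$ of $r\le2k-5$
coordinates of $x$ with the following properties.
\begin{enumerate}
\item Every coordinate of $x$ is an integer plus an integer combination
of the entries of $y$.
\item The vector $y$ satisfies a system $By=c$ in which $c$ is integral,
the columns of $B$ are linearly independent, and each column has the form
$(e_1-e_2)+(e_3-e_4)$ for standard unit vectors $e_1,\dots,e_4$, not
necessarily distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider only the pairs in the support of $x$. Since $x$ is a vertex, it
is the only real solution of the equations of Lemma~\ref{lem:apex} with
these pairs as unknowns. The pairs with no long end have weight $1$ and
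occur in no other equation, so we may ignore them. Call a pair whose apex
is a fork a \emph{fork pair}.

Form a bipartite graph $F$ on the suppliers and the leaves other than
$\rho$. Each pair whose apex is a supplier contributes an edge from its
apex to its long end. Adding and subtracting a constant alternately
around a cycle of $F$ would give another solution, so $F$ is a forest.

For each component $K$ of $F$, subtract the equations of its suppliers
from the sum of the equations of its leaves. The edges of $F$ cancel, and
we obtain
\begin{equation}\label{eq:component}
 \sum_{\text{fork pairs }uv} |\{u,v\}\cap K|\;x_{uv}=b_K ,
\end{equation}
where $b_K$ is an integer. Conversely, any values of the fork pairs that
satisfy~(\ref{eq:component}) extend uniquely to the edges of $F$, by
repeatedly removing a vertex of degree one. This process uses only
addition and subtraction. Consequently the equations~(\ref{eq:component})
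and the equations of the forks determine the values of the fork pairs
uniquely.

Each $b_K$ is nonnegative. If $b_K=0$, then no fork pair has an end in
$K$, and we discard that equation. The $k-2$ forks each carry weight $1$,
so $\sum_K b_K=2(k-2)$. Thus at most $2k-4$ of the
equations~(\ref{eq:component}) remain.

For each fork, choose one pair with that apex as its \emph{reference
pair}. Let $y$ consist of the weights of the other fork pairs. The weight
of a reference pair is $1$ minus a sum of entries of $y$, which proves
the first claim. Substituting into~(\ref{eq:component}) gives a system
$By=c$ with integral $c$ and a unique solution, so the columns of $B$ are
independent. The column of a pair receives $+1$ for the component of each
of its ends, and $-1$ for the component of each end of its reference
pair. It therefore has the stated form. Every column sums to zero, so
$r\le(2k-4)-1$.
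\qed\end{proof}

\begin{theorem}\label{thm:upper}
Every binary tree with $k\ge3$ cherries has $\mu(T)\le2^{2k-5}$.
\end{theorem}

\begin{proof}
Let $x$ be a vertex and apply Lemma~\ref{lem:reduce}. If $r=0$, then $x$
is integral. Otherwise let $B'$ be a nonsingular $r\times r$ submatrix of
$B$. By Cramer's rule, the denominator of $x$ divides $|\det B'|$.

Split each column into its two differences of unit vectors and expand the
determinant by multilinearity. Each of the $2^r$ terms is the determinant
of a matrix that has, in each column, at most one $+1$, at most one $-1$,
and zeros elsewhere. Such matrices are totally unimodular. Hence
$|\det B'|\le2^r\le2^{2k-5}$; this estimate is also a special case of
Schinzel's inequality~\cite{Sch}. Apply Theorem~\ref{thm:den}.
\qed\end{proof}

\section{Conclusion}

Theorems~\ref{thm:den}, \ref{thm:chain}, \ref{thm:every}
and~\ref{thm:upper} together give our main result. The best constants in
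the exponents remain undetermined.

\begin{theorem}
Every binary tree $T$ with $k\ge3$ cherries satisfies
\[ 2^{\lfloor k/16\rfloor}\le\mu(T)\le2^{2k-5}. \]
Formula~(\ref{eq:eremin}) holds for all metric spaces with $n\ge6$ points
when the multiplicity is limited to $2^{n-5}$. For every $n\ge6$
divisible by three, there is an $n$-point metric space with integer
distances less than $n^2$ for which the formula fails under any limit
smaller than $2^{n/3-1}$.
\end{theorem}

\end{document}
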